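# The Yield Strain of Weakly Disordered Crystals in Two and Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak quenched disorder and thermal activation jointly reduce the yield strain of a large crystal sheared towards a long-wave instability. We prove that the lowest energy barrier is given by a scaling function that depends only on the dimension $d$. Disorder of strength $\epsilon$ advances the instability by an amount proportional to $(\epsilon^2\ln M)^{2/5}$ for $d=2$ and to $(\epsilon^2\ln M)^{2/3}$ for $d=3$, where $M$ counts the independent regions of the sample. Under the Arrhenius criterion, the further reduction at low temperature follows the glassy $T^{2/3}$ law even as the disorder tends to zero. Its amplitude is of order one for $d=2$ and of order $(\epsilon^2\ln M)^{4/9}$ for $d=3$.

## I. Introduction

A crystal without defects can be sheared elastically up to an ideal strain $\gamma_P$, where a vibrational mode softens. Often this mode has a long wavelength, and $\gamma_P$ marks the loss of ellipticity [1,2]. A glass fails instead through the saddle-node bifurcation of a localized mode [3]. Its barrier vanishes with the power $3/2$, so thermal activation lowers the yield strain by an amount proportional to $T^{2/3}$ [4–6]. Recent simulations find this exponent in glasses of very different stability, with an amplitude that depends on preparation [7].

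Dailidonis, Ilyin, Mishra and Procaccia [8] compared the two kinds of solid. Using a one-mode model and simulations of small two-dimensional samples, they obtained $T^{1/3}$ for a perfect crystal and $T^{2/3}$ for a glass. This leaves open how much disorder the glassy law requires, and what happens in a large sample.

Several ideas bear on this question. Random imperfections lower buckling loads [9], and rare regions control spinodals in disordered media [10]. The work closest to ours in method is that of Müller and Silva [11]. For the random-field Ising model they minimized the norm of a field that makes the state marginal, and estimated a coercive field that falls with the logarithm of the volume. They treated rare regions as independent and neglected thermal activation. Nucleation near a clean elastic spinodal was studied in Ref. [12], and disorder in initially dislocation-free crystals was simulated in Ref. [13].

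In this paper we derive the joint dependence on disorder, size and temperature from the lattice energy. The long-range elastic interaction between rare regions is controlled rather than neglected. Let $\gamma_c$ be the first instability of the disordered sample, and $E\propto T$ the activation energy available to it. We find

$$
\gamma_P-\gamma_c\propto(\epsilon^2\ln M)^{2/(9-2d)},\qquad
\gamma_c-\gamma_Y\asymp\begin{cases}E^{2/3},&d=2,\\ (\epsilon^2\ln M)^{4/9}E^{2/3}+E^2,&d=3.\end{cases}\tag{1}
$$

Here $\asymp$ means that the ratio is bounded above and below by positive constants. The exact asymptotics, including constants, is stated in Sect. II. Section III treats a single weak region, and Sect. IV the whole crystal. Section V contains the conclusions and the limitations.

## II. Model and methods

### A. Potentials

Consider a Bravais lattice in dimension $d=2$ or $3$, with cell volume $v_{\rm c}$, in a periodic box of $N=L^d$ cells under a homogeneous strain $\gamma$. Let $u$ be the non-affine displacement and $Du(x)=(u(x+\nu)-u(x))_\nu$, where $\nu$ runs over a finite set that generates the lattice. The energy is

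$$
U=\sum_x V_\gamma\big(Du(x),\epsilon\omega_x\big),\tag{2}
$$

with $V$ smooth and the $\omega_x$ independent standard Gaussians. This covers a polydisperse crystal with diameters $\sigma_i=e^{\epsilon\omega_i}$ and pair energy $\frac12[\phi(r_{ij}/\sigma_i)+\phi(r_{ij}/\sigma_j)]$. We assume that the perfect crystal has a nondegenerate long-wave instability, in the following sense.

**(A1)** The dynamical matrix $\Phi_\gamma(k)$ is real, as it is for pair potentials, and exceeds $c(\gamma)|k|^2$, with $c(\gamma)>0$, for $0\le\gamma<\gamma_P$. At $\gamma_P$ it is positive for $k\ne0$ in the Brillouin zone. The acoustic tensor at $\gamma_P$ is singular along one direction only, chosen as the first axis, where its kernel is spanned by a unit vector $\mathbf e$. With $\theta=k_\perp/k_1$, the soft eigenvalue has the expansion

$$
k_1^2\,[\delta+\theta\cdot C_1\theta+c_2k_1^2+\cdots],\qquad \delta=c_0(\gamma_P-\gamma),\tag{3}
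$$

where $c_0,c_2>0$ and $C_1$ is positive definite.

**(A2)** Let $a=(\nu_1\mathbf e)_\nu$ be the soft strain, and let $\zeta$ denote the second argument of $V$. The numbers $g=-\frac12V'''[a,a,a]$ and $\alpha=-\partial_\zeta V'[a]$, evaluated in the perfect crystal at $\gamma_P$, do not vanish. We choose the signs of $\mathbf e$ and $\omega$ to make them positive.

### B. The straining protocol

Start at $\gamma=0$ from the minimum of $U$ near the lattice, and follow it continuously as $\gamma$ grows. Let $\gamma_c$ be the first strain at which its Hessian has a zero mode other than a translation. Before $\gamma_c$, the barrier $\Delta U(\gamma)$ is the least energy excess needed to reach a configuration of lower energy along a continuous path.

The yield strain $\gamma_Y(E)$ is the first strain with $\Delta U\le E$, where we set $\Delta U(\gamma_c)=0$. The Arrhenius criterion identifies $E$ with $T\ln(t_{\rm obs}/t_0)$, where $t_{\rm obs}$ is the observation time and $t_0$ an attempt time. Reference [8] uses it in the form $T\sim\Delta U$.

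We take $\epsilon\to0$ with $\epsilon^{-\beta}\le L\le\epsilon^{-\beta'}$, for any fixed $\beta'\ge\beta>4/(9-2d)$. Define

$$
\begin{gathered}
M=N\epsilon^{(4d-2)/(9-2d)},\qquad \sigma_0=v_{\rm c}\,c_2^{-d/2}(\det C_1)^{-1/2},\\
\delta_*=\left(\frac{2\sigma_0\alpha^2g^2\epsilon^2\ln M}{\rho_c^2}\right)^{2/(9-2d)},\qquad E_*=\frac{\delta_*^{7/2-d}}{g^2\sigma_0}.
\end{gathered}\tag{4}
$$

The constant $\rho_c$ and the function $\mathcal B$ below are defined in Sect. III. They depend only on $d$.

**Theorem.** *The function $\mathcal B$ is continuous and strictly decreasing on $[0,1]$, with $\mathcal B(r)\asymp(1-r)^{3/2}$. Put*

$$
\mathcal U(Y)=Y^{7/2-d}\,\mathcal B\big(Y^{-(9-2d)/4}\big),\qquad Y\ge1.\tag{5}
$$

*Under (A1) and (A2), the following limits hold in probability.*

*(i) At $\delta=Y\delta_*$, with $Y>1$ fixed, $\Delta U/E_*\to\mathcal U(Y)$.*

*(ii) For fixed $t\ge0$, $\;c_0[\gamma_P-\gamma_Y(tE_*)]/\delta_*\to\mathcal U^{-1}(t)$. In particular, $c_0(\gamma_P-\gamma_c)/\delta_*\to1$.*

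### C. Scaled variables

Set $q_1=(c_2/\delta)^{1/2}k_1$ and $q_\perp=\delta^{-1}(c_2C_1)^{1/2}k_\perp$, and scale positions dually. A site then has volume $\sigma=\sigma_0\delta^{d-1/2}$, and the box has volume $|\Lambda|=N\sigma$. We write $\int dx=\sigma\sum_x$ and $\int dq=|\Lambda|^{-1}\sum_q$. The $L^2$ norm is $\|\cdot\|$, and $\mathbb B_R(x)$ is a ball. The letters $c,C$ denote positive constants independent of $\epsilon$.

Until Sect. IV F we assume $\delta_*/2\le\delta\le\epsilon^{1/5}$. Then $\delta^{-c}\le L\delta\le\delta^{-C}$ and $|\Lambda|\ge c\delta^{-1/2}$. When $\delta\asymp\delta_*$, also $\ln|\Lambda|\simeq\ln M$.

Put $Du=\delta s/g$ and $f=\alpha g\epsilon\omega/\delta^2$, and measure energy in units of $\delta^{7/2-d}/(g^2\sigma_0)$. The field $f$ is a white noise with density proportional to $e^{-\|f\|^2/2\tau^2}$, where

$$
\tau\sqrt{2\ln M}=r\rho_c,\qquad r=(\delta_*/\delta)^{(9-2d)/4}.\tag{6}
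$$

With $\ell=\ln N$, we have $\tau^2\le C/\ell$.

Write the harmonic form as $H_0(s,s)=\|s\|_0^2$. Its inverse on gradient fields is the Fourier multiplier $\mathcal G=\delta\hat D\Phi^{-1}\hat D^\dagger$, where $\hat D$ is the symbol of $D$ and $\mathcal G(0)=0$. By Taylor's formula, equilibria satisfy

$$
s=\mathcal GF,\qquad F=bf+\mathsf A[Z,Z]+\mathcal R(Z),\qquad Z=(s,\delta f).\tag{7}
$$

Here $|\partial^j\mathcal R|\le C\delta|Z|^{3-j}$ for $j\le2$, as long as $\delta|Z|$ is small. A strain field $w$ inserted in $\mathsf A$ stands for $(w,0)$. The normalization gives $a\cdot b\to1$ and $a\cdot\mathsf A[a,a]\to1$. The Hessian is $H=H_0-F_s$, with $F_s=\partial F/\partial s$.

Define

$$
K=\frac{q_1^2}{q_1^2+q_1^4+|q_\perp|^2},\qquad m=1+q_1^2+|q_\perp|,\qquad \mathcal G_\infty=K\,aa^{\mathsf T}.
$$

On the lattice, $m$ is minimized over reciprocal lattice translates. Then $K\le C/m$, $m\le C/\delta$ and $m(p+q)\le2m(p)m(q)$.

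Near the soft direction, the displayed terms in the bracket of Eq. (3) add up to $\delta/K$. The omitted terms, and the variation of the polarization, give relative corrections of order $(\delta/K)^{1/2}$. The other branches and wave vectors contribute $O(\delta)$ to $\mathcal G$. Hence

$$
|\mathcal G|\le C/m,\qquad |\mathcal G-\mathcal G_\infty|\le C(\delta/m)^{1/2}.\tag{8}
$$

Let $\|w\|_{\pm m}^2=\int m^{\pm1}|\hat w|^2dq$. For gradient fields, $\|w\|_m\le C\|w\|_0$. The set $\{m\le\lambda\}$ has measure at most $C\lambda^{5/2}$, so $m^{-1}$ is bounded in $L^p$ for each $p>5/2$. The Hausdorff–Young and Hölder inequalities give

$$
\|w\|_p\le C\|w\|_m,\qquad 2\le p<10/3.\tag{9}
$$

The same estimate makes the high-frequency part of $w$ uniformly small. Sequences bounded in $\|\cdot\|_m$ are therefore precompact in $L^3_{\rm loc}$.

Fix a smooth cutoff $\chi\ge0$ equal to 1 on the unit ball, and put $R=\ell^{1/20}$. Define

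$$
n_w(x)=\|\chi(\cdot-x)w\|_m^2,\qquad \|w\|_*^2=\sup_x n_w(x),\qquad \|w\|_x^2=\int_{\mathbb B_R(x)}n_w .
$$

Submultiplicativity of $m$ shows that multiplication by a smooth cutoff is bounded in $\|\cdot\|_m$, and that $\int n_w\le C\|w\|_m^2$. Consequently

$$
\|w\|_x\le C\|w\|_m,\qquad \int\|w\|_x^2\,dx\le CR^d\|w\|_m^2,\tag{10}
$$

$$
\int|W||w|^2\le C\int n_W(x)^{1/2}\,\|w\|^2_{L^3(\mathbb B_1(x))}dx\le C\|W\|_*\|w\|_m^2.\tag{11}
$$

By superposing translates of $\chi$, one sees that $\|w\|_x$ controls the $m$-norm of each fixed cutoff of $w$ near $x$. It also controls the $L^2$ and $L^3$ norms on $\mathbb B_{R/2}(x)$. Inequalities (9)–(11) hold in the continuum as well.

## III. A single weak region

Let $X$ be the space of functions on $\mathbb R^d$ with $\|v\|_X^2=\int K^{-1}|\hat v|^2dq<\infty$. The local problem and its Hessian are

$$
K^{-1}v-v^2=h,\qquad H_v=K^{-1}-2v.\tag{12}
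$$

For $h=0$ this is the solitary wave equation of Kadomtsev and Petviashvili [14]. Put $\mathcal D=\partial_1^2-\partial_1^4+\nabla_\perp^2$, so that $K\mathcal D\varphi=\partial_1^2\varphi$. Since $\mathcal D$ is injective on $L^2$, the functions $\partial_1^2\varphi$ with $\varphi\in C_c^\infty$ are dense in $X$.

We use a standard compactness argument [15]. If $w_n$ is bounded in $X$ and $\|w_n\|_3\ge c$, then Eq. (11) with $W=w_n$ shows that suitable translates have a nonzero weak limit. Equation (12) and the condition $H_v\ge0$ pass to weak limits, by local compactness in $L^3$.

### A. Vibrational instability

Call a solution *stable* if $H_v\ge0$. Its *margin* is $\inf H_v(w,w)/\|w\|_X^2$. Multiplication by $v$ is a compact form on $X$, so a margin below 1 is an eigenvalue. In the spirit of Ref. [11], define

$$
\rho_c=\inf\{\|h\|:\ \text{Eq. (12) has a solution with margin }0\}.
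$$

**Lemma 1.** *The infimum is attained, positive and finite. If $\rho<\rho_c$, every $h$ with $\|h\|\le\rho$ has a unique stable solution $v[h]$. It is smooth in $h$, and its margin is at least some $2\kappa(\rho)\in(0,1)$. If $\rho>\rho_c$, some $h\in C_c^\infty$ with $\|h\|<\rho$ has no stable solution.*

*Proof.* For two solutions, $z=v-v'$ obeys

$$
\tfrac12(H_v+H_{v'})z=h-h'.\tag{13}
$$

Taking $v'=0$ gives $\|v\|_X\le2\|h\|$ for stable $v$. Small $v$ have positive margin, so $\rho_c>0$. Multiples of a function $\partial_1^2\varphi$ with positive cubic integral show that $\rho_c<\infty$.

Suppose both solutions are stable and $(H_v+H_{v'})(z,z)\le0$. Then $H_vz=H_{v'}z=0$, and subtracting gives $z^2=0$. This proves uniqueness.

If the margins of solutions with $\|h_n\|\le\rho$ tend to zero, their normalized eigenfunctions satisfy $\|w_n\|_3\ge c$. Compactness produces a solution with margin zero and $\|h\|\le\rho$. This gives attainment, and the uniform margin for $\rho<\rho_c$. Existence follows by continuation along rays from $h=0$.

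Let $(v_*,h_*)$ attain $\rho_c$, with zero mode $\psi=2K(v_*\psi)$. Since $v_*\psi\in L^{8/5}$ and $K\in L^{8/3}$, we have $\psi\in L^4$. If $h_*+\lambda\psi^2$, with $\lambda>0$, had a stable solution $v=v_*+z$, Eq. (13) would give

$$
\tfrac12(H_v+H_{v_*})(z,z)=\lambda\!\int\! z\psi^2=-\tfrac\lambda2H_v(\psi,\psi)\le0 .
$$

Then $z=0$, which is impossible. The set of $h$ with a stable solution is closed, so we may take $\lambda$ small and approximate by a function in $C_c^\infty$. ∎

### B. The barrier

Around $v=v[h]$ the energy excess is $\frac12H_v(w,w)-\frac13\int w^3$. Maximizing along rays leads to the definitions

$$
B(h)=\inf_w\frac{H_v(w,w)^3}{6(\int w^3)^2},\qquad \mathcal B(r)=\inf_{\|h\|\le r\rho_c}B(h)\quad(r<1),\qquad \mathcal B(1)=0.\tag{14}
$$

**Lemma 2.** *$\mathcal B$ is continuous, strictly decreasing, and $\mathcal B(r)\asymp(1-r)^{3/2}$.*

*Proof.* By Lemma 1, $B$ is positive and Lipschitz on balls of radius less than $\rho_c$. Hence $\mathcal B$ is locally Lipschitz on $[0,1)$.

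As $r\to1$, $v[rh_*]$ converges weakly to $v_*$. Take the trial function $\psi+\lambda w'$ with $\int\psi^2w'\ne0$. At $v_*$ the quotient in Eq. (14) is $O(\lambda^4)$, so $\mathcal B(r)\to0$.

Fix $0<r<1$. By Ekeland's principle, a minimizing sequence can be chosen with $H_{v_n}w_n-w_n^2\to0$ in the dual space $X^*$. A nonzero limit of translates solves $H_vw=w^2$. The inequality

$$
H_{v_n}(w_n,w_n)\ge H_{v_n}(w_n,w')^2/H_{v_n}(w',w')\tag{15}
$$

shows, on taking limits and then $w'=w$, that $H_v(w,w)\le6\mathcal B(r)$. The infimum is thus attained at some $(h,w)$, with $\int w^3=H_v(w,w)=6\mathcal B$.

Keep $w$ fixed in the quotient of Eq. (14). The result is a smooth function of $h$ that lies above $B$ and touches it at the minimizer, with gradient $-w$. It follows that $h=r\rho_c w/\|w\|$, and that

$$
\mathcal B'(r)=-\rho_c\|w\|\quad\text{wherever the derivative exists.}\tag{16}
$$

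It remains to prove $\|w\|\asymp\mathcal B^{1/3}$. Since $v$ and $\mathcal B$ are bounded uniformly in $r$,

$$
\|w\|_X^2=\int w^3+2\int vw^2\le C\|w\|_3^2 .
$$

Interpolating $L^3$ between $L^2$ and $L^{16/5}$ gives $\|w\|_X\le C\|w\|$. Hence $\mathcal B\le C\|w\|^3$.

For the converse, let $w_0=w/\|w\|$ and follow the solution $v[\lambda w_0]$ for $0\le\lambda\le r\rho_c$. Put $z=H_v^{-1}w_0$ and $\Gamma(\lambda)=\langle w_0,z\rangle=H_v(z,z)$. Differentiation and the Cauchy–Schwarz inequality give

$$
\Gamma'=2\int z^3,\qquad \Gamma''=12\langle z^2,H_v^{-1}z^2\rangle\ge3\Gamma'^2/\Gamma .
$$

So $\Gamma^{-2}$ is concave. It starts at a value at least 1, because $K\le1$. At the endpoint,

$$
\Gamma\ge\langle w_0,w\rangle^2/H_v(w,w)=\|w\|^2/6\mathcal B .
$$

If $\Gamma\le2$ there, then $\|w\|^2\le12\mathcal B\le C\mathcal B^{2/3}$. Otherwise concavity gives $(\Gamma^{-2})'\le-3/(4\rho_c)$, that is, $\Gamma'\ge c\Gamma^3$. Using $z$ as a trial function, we get

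$$
6\mathcal B\le4\Gamma^3/\Gamma'^2\le C\Gamma^{-3}\le C\mathcal B^3/\|w\|^6 .
$$

In both cases $\|w\|\le C\mathcal B^{1/3}$. Equation (16) now says $(\mathcal B^{2/3})'\asymp-1$, and we integrate from $r=1$. ∎

## IV. The disordered crystal

Fix a large $A$. An event is *overwhelming* if it fails with probability $O(N^{-A})$. We use three published inequalities.

- **Concentration [16].** If $\mu$ is the law of $f$, possibly conditioned on a convex set, then
$$\mu(S)\mu(S')\le\exp[-\operatorname{dist}(S,S')^2/4\tau^2].\tag{17}$$
We also use the sharp unconditioned bound: a 1-Lipschitz function exceeds its mean by $\lambda$ with probability at most $e^{-\lambda^2/2\tau^2}$.
- **Correlation [17].** Symmetric convex events are positively correlated under a centered Gaussian measure.
- **Matrix series [18].** For Hermitian $N\times N$ matrices $A_x$, the probability that $\|\sum\omega_xA_x\|\ge\lambda$ is at most $2N\exp(-\lambda^2/2\|\sum A_x^2\|)$.

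### A. Elastic estimates

In three dimensions the response to the disorder is large on the lattice scale, so we separate its rough part. Let $f^<$ be $f$ filtered by a smooth multiplier with values in $[0,1]$, equal to 1 for $m\le Q=\ell^{1/5}$ and to 0 for $m\ge2Q$. Define

$$
\xi=\mathcal Gb(f-f^<),\qquad \Xi=(\xi,\delta f),\qquad y=s-\xi .
$$

By Eq. (8),

$$
\|\xi-\xi'\|_m\le CQ^{-1/2}\|f-f'\|.\tag{18}
$$

The *form norm* of a function $W$ is the operator norm of $m^{-1/2}Wm^{-1/2}$. Let $\mathcal A_0$ be the symmetric convex set on which $|\Xi|\le\delta^{-1/3}$ and each component of $\Xi$ has form norm at most $\ell^{-1/40}$.

The event $\mathcal A_0$ is overwhelming. Indeed, each component of $\Xi$ has power spectrum $P(q)\le C\tau^2m^{-2}$, and hence variance at most $C\delta^{-1/2}$. For the form norm, $\sum A_x^2$ is the multiplier $m^{-1}(P*m^{-1})$. Its norm is at most

$$
\|P\|_{3/2}\|m^{-1}\|_3\le C\tau^2(Q^{-1/3}+\delta^{1/3})\le C\ell^{-1-1/15},
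$$

and the matrix inequality applies.

Call a configuration *intact* if $f\in\mathcal A_0$ and $\|y\|_*\le\delta^{-1/20}$. Then $|y|\le C\sigma^{-1/3}\|y\|_*\le C\delta^{-5/6-1/20}$. By Eq. (11), both $\delta|Z|$ and the form norm of $\delta|Z|^2$ are $O(\delta^{1/15})$. In particular,

$$
F_s=2\mathsf A[y,\cdot]+o(1)\quad\text{in form norm.}\tag{19}
$$

Now subtract the equations for two intact equilibria, and average $F_s$ over the segment joining them. The trapezoid rule is exact for the part of $F_s$ that is linear in $Z$. With $z=s-s'$, we obtain

$$
\tfrac12(H+H')(z,z)=\int(f-f')\,b\cdot z+O(\delta^{1/15})\big(\|z\|_0+\|f-f'\|\big)\|z\|_0 .\tag{20}
$$

If $H\ge0$ and $H'\ge\kappa H_0$, it follows that

$$
\|s-s'\|_0+\|y-y'\|_m\le C_\kappa\|f-f'\|.\tag{21}
$$

Next we show that $y$ is small on average. Let a circle denote removal of the spatial mean, and put

$$
\mathcal N(f)=\|f^<\|+\|\mathsf A[\Xi,\Xi]^\circ\|_{-m}+\delta\,\big\||\Xi|^3\big\| .
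$$

**Lemma 3.** *A stable intact equilibrium satisfies $\|y\|_0\le C\mathcal N(f)$. Moreover,*

$$
\mathbb P\big(f\in\mathcal A_0,\ \mathcal N^2>C\ell^{-1/2}|\Lambda|\big)\le 2e^{-c\ell^{1/2}|\Lambda|}.\tag{22}
$$

*Proof.* Compare $s$ with the configuration $\xi$, whose Hessian $H^\xi$ equals $H_0+o(1)$ by Eq. (19). As in Eq. (20),

$$
\tfrac12(H+H^\xi)(y,y)=\int\big(bf^<+\mathsf A[\Xi,\Xi]+\mathcal R(\Xi)\big)\cdot y+o(1)\|y\|_0^2 .
$$

Since $y$ has zero mean, the first claim follows.

By Wick's formula, $\mathsf A[\Xi,\Xi]^\circ$ has spectrum at most $C\tau^4m^{-2}*m^{-2}\le C\tau^4m^{-3/2}$. To verify the last bound, note that one of $m(p)$ and $m(q-p)$ is at least $m(q)/4$. Then split the integral according to whether the other is below $m(q)$. We conclude that

$$
\mathbb E\,\mathcal N^2\le C\big[\tau^2Q^{5/2}+\tau^4\ln(1/\delta)+\delta^{1/2}\big]|\Lambda|\le C\ell^{-1/2}|\Lambda| .
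$$

On $\mathcal A_0$ the function $\mathcal N$ is $C$-Lipschitz, by the form bound on $\Xi$, Eq. (18) and $\delta|\Xi|^2\le1$. Markov's inequality and Eq. (17) give Eq. (22). ∎

### B. Local limits

Along a sequence $\epsilon\to0$, we recenter at a site $x$ and regard fields as step functions on $\mathbb R^d$. Limits are taken along subsequences. We shall use the following rule.

*Suppose $w=\mathcal GJ$, with $\|J\|_{-m}\le N^C$ and $(\mathcal G-\mathcal G_\infty)J\to0$ in $L^2_{\rm loc}$. If $w\to w_\infty\in L^2$ locally and $a\cdot J\to j\in X^*$ as distributions, then $w_\infty=aKj$.*

To see this, pair $w$ with $b'\mathcal D\varphi$ for a constant vector $b'$. By Poisson summation, $\mathcal G_\infty b'\mathcal D\varphi$ equals $(a\cdot b')a\,\partial_1^2\varphi$, up to an error smaller than any power of $\delta$. Pass to the limit and use the injectivity of $\mathcal D$.

By Eq. (8), the condition on $\mathcal G-\mathcal G_\infty$ is automatic if $\|J\|_{-m}\le\delta^{-1/4}$. Equation (8) also provides gradient test fields

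$$
\psi_\varphi=\mathcal G(a|a|^{-2}\mathcal D\varphi),\qquad\|\psi_\varphi-a\partial_1^2\varphi\|_m\le C\delta^{1/2},\qquad\|\psi_\varphi\|_0\to\|\partial_1^2\varphi\|_X .
$$

**Lemma 4.** *Let two stable intact equilibria satisfy*

$$
\|f-f'\|\le C,\qquad\|s-s'\|_0\le\delta^{-1/10},\qquad\|s-s'\|_x\le C,\qquad\|y'\|_x\to0 .
$$

*Then, around $x$, $f-f'$ converges weakly to some $h$, and $y\to va$ in $L^3_{\rm loc}$. Here $v$ is a stable solution of Eq. (12), and $H(\psi_\varphi,\psi_\varphi)\to H_v(\partial_1^2\varphi,\partial_1^2\varphi)$.*

*Proof.* By Eq. (18) and compactness, $z=s-s'$ and $y$ have a common local limit $z_\infty\in L^2\cap L^3$. We have $z=\mathcal GJ$ with $J=F-F'$ and $\|J\|_{-m}\le C\delta^{-3/20}$.

When $J$ is paired with a test function, only a fixed cutoff of $z$ enters, and this has bounded $m$-norm. The errors in Eq. (19) therefore vanish, and $a\cdot J\to a\cdot\mathsf A[z_\infty,z_\infty]+h$. The rule gives $z_\infty=va$ with $v=K(v^2+h)$. Equation (19) also gives the convergence of the Hessian. Density of the test functions then implies $H_v\ge0$. ∎

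### C. Stability

Fix $\rho<\rho_c$ and $\kappa=\kappa(\rho)$. Let $\mathcal A$ be the subset of $\mathcal A_0$ on which $\|f^<\|_{L^2(\mathbb B_R(x))}\le\rho$ for every $x$. It is convex and translation invariant.

The constraints follow from the same constraints on at most $|\Lambda|$ balls of radius $2R$. On each such ball the norm has mean $o(1)$ and is 1-Lipschitz. It therefore exceeds $\rho$ with probability at most $p=e^{-(\rho^2-o(1))/2\tau^2}$. The union bound and the correlation inequality give

$$
\mathbb P(\mathcal A_0\setminus\mathcal A)\le|\Lambda|p,\qquad\mathbb P(\mathcal A)\ge\tfrac12e^{-2|\Lambda|p}.\tag{23}
$$

Let $\Omega$ consist of those $f\in\mathcal A$ that have an equilibrium with

$$
\|y\|_*\le\delta^{-1/50},\qquad H\ge\kappa H_0.\tag{24}
$$

This equilibrium is unique by Eq. (21). Let $G_x$ be the subset of $\Omega$ where $\|y\|_x+\|f^<\|_{L^2(\mathbb B_R(x))}\le\ell^{-1/8}$. Call $f$ *$D_0$-regular* if it lies within distance $D_0$ of every $G_x$.

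Suppose $f\in\Omega$ is $D_0$-regular, with $D_0$ fixed. Then Eq. (21) gives $\|y\|_x\le C$ for all $x$, and Lemma 4 applies at every site. The limiting $h$ is also the local weak limit of $f^<$. Hence *every local limit of $y$ is $a\,v[h]$ with $\|h\|\le\rho$.*

**Lemma 5.** *For fixed $D_0$ and small $\epsilon$, both inequalities in Eq. (24) are strict at every $D_0$-regular $f\in\Omega$.*

*Proof.* The first is strict because $\|y\|_*\le C$. Suppose that, along a sequence, $(1-\kappa)\psi=\mathcal GF_s\psi$ with $\psi\ne0$. Let $S=\{x:n_y(x)>\theta_0\}$. For small fixed $\theta_0$, Eqs. (11) and (19) imply

$$
\int_S\|\psi\|^2_{L^3(\mathbb B_1(x))}dx\ge c\|\psi\|_0^2 .
$$

Every ball of radius $R$ meets $S$ in volume at most $C/\theta_0$, because $\|y\|_x\le C$. The error $\mathcal E=(\mathcal G-\mathcal G_\infty)F_s\psi$ satisfies $\|\mathcal E\|^2\le C\delta\|\psi\|_0^2$. Exchanging the order of integration gives

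$$
\int_S\Big(\|\psi\|_x^2+\delta^{-1}\|\mathcal E\|^2_{L^2(\mathbb B_R(x))}+\|\psi\|_0^2/|\Lambda|\Big)dx\le C\|\psi\|_0^2 .
$$

At some $x\in S$ the integrand is therefore at most $C\|\psi\|^2_{L^3(\mathbb B_1(x))}$. Normalize this local norm to 1. The rule of Sect. IV B gives a nonzero limit $aw$, with $(1-\kappa)w=2K(v[h]w)$. This contradicts the margin $2\kappa$ of Lemma 1. ∎

**Lemma 6.** *There is a fixed $D_0$ such that, conditionally on $\mathcal A$, it is overwhelming that $f$ lies in $\Omega$ and is $D_0$-regular.*

*Proof.* Keep all the sets fixed. Let $\mu$ be the noise of strength $\tau'\le\tau$, conditioned on $\mathcal A$. The bound (22) and the bound $\mathbb P(\mathcal A)\ge e^{-|\Lambda|}$ hold for every such $\tau'$. Hence $\mathcal N^2\le C\ell^{-1/2}|\Lambda|$ with $\mu$-probability tending to one.

Assume $\mu(\Omega)\ge1/2$. For $f\in\Omega$ obeying this bound on $\mathcal N$, Lemma 3 and Eq. (10) show that the squared quantity defining $G_x$ has spatial average $O(\ell^{-7/20})$. This is much smaller than $\ell^{-1/4}$, so translation invariance gives $\mu(G_x)\ge1/4$. By Eq. (17), $f$ is $D_0$-regular except with probability

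$$
4Ne^{-D_0^2/4\tau^2}\le N^{-A},
$$

provided $D_0$ is a sufficiently large constant.

Every $D_0$-regular $f\in\mathcal A$ belongs to $\Omega$. Otherwise, the segment from $f$ to a nearest point of some $G_x$ would meet the boundary of the closed set $\Omega$, relative to $\mathcal A$. The meeting point would be $2D_0$-regular. Lemma 5 and the implicit function theorem exclude such a boundary point.

Thus $\mu(\Omega)\ge1/2$ implies $\mu(\Omega)\ge1-N^{-A}$. Since $\mu(\Omega)$ is continuous in $\tau'$ and tends to 1 as $\tau'\to0$, the conclusion holds at $\tau'=\tau$. ∎

### D. The lowest barrier

Let $f\in\Omega$. For gradient fields with $\|w\|_0\le C$, the energy excess is

$$
\tfrac12H(w,w)-\tfrac13\int w\cdot\mathsf A[w,w]+o(1)\|w\|_0^3 ,
$$

by Eq. (9) and the bound $\delta(|Z|+|w|)\to0$. Let $B_N$ be the lattice analogue of the first infimum in Eq. (14). It is bounded below by the margin, and above by a test field. Normalize a minimizer so that $Hw=\mathsf A[w,w]$ on gradient fields.

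The scaled barrier is $B_N+o(1)$. Indeed, the excess is positive throughout the punctured ellipsoid $0<H(w',w')\le6B_N$, and is at least $B_N-o(1)$ on its boundary. Conversely, the segment from $0$ to $2w$ has maximum $B_N+o(1)$ and ends at a lower energy.

*Lower bound.* Let $f$ be $D_0$-regular. By Eq. (11), there is a center at which $w$ has a nonzero local limit. The rule of Sect. IV B identifies this limit as $aw_\infty$, with $H_{v[h]}w_\infty=w_\infty^2$ and $\|h\|\le\rho$. Inequality (15), applied with the test fields $\psi_\varphi$, gives

$$
\liminf B_N\ge\tfrac16H_{v[h]}(w_\infty,w_\infty)\ge\mathcal B(\rho/\rho_c).\tag{25}
$$

*Upper bound.* We use a planting argument familiar from detection theory [19]. Fix $r$, and take $h\in C_c^\infty$ with $\|h\|<r\rho_c$. Let $h_x$ be its translate to a uniformly random site $x$. We claim that

$$
f+h_x\ \text{ and }\ f\ \text{ have laws at total variation distance }o(1).\tag{26}
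$$

First restrict $x$ to $n=M^{1+o(1)}$ sites for which the translates have disjoint supports. The likelihood ratio $\mathcal L$ is then an average of $n$ independent variables of mean one. For such variables and $0<\lambda\le1$, the $(1+\lambda)$-th absolute moment of the centered sum is at most twice the sum of the individual moments [20]. This yields

$$
\mathbb E|\mathcal L-1|^{1+\lambda}\le Cn^{-\lambda}e^{\lambda(1+\lambda)\|h\|^2/2\tau^2}.
$$

By Eq. (6), this tends to zero for small fixed $\lambda$. Averaging over translations of the chosen sites proves Eq. (26).

Now let $r<1$ and $r\rho_c<\rho<\rho_c$. By Eqs. (23) and (26) and Lemma 6, both $f$ and $f+h_x$ belong to $\Omega$ with probability tending to one. By Lemma 3, the equilibrium of $f$ has $\|y\|_x\to0$ in probability. Lemma 4 therefore gives the local limit $v[h]$ for $f+h_x$, and test fields give $B_N\le B(h)+o(1)$. Equation (26) transfers this bound to $f$.

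Optimize over $h$, and let $\rho\downarrow r\rho_c$ in Eq. (25). The scaled barrier converges in probability to $\mathcal B(r)$.

### E. Loss of stability

A small barrier does not by itself prove that the equilibrium disappears, so this step needs a separate argument.

**Lemma 7.** *There is $\eta_0>0$ with the following properties. For $1/2\le r\le1+\eta_0$, it is overwhelming that every stable intact equilibrium has $\|y\|_*\le C\delta^{-1/50}$. For fixed $1<r\le1+\eta_0$, the probability that such an equilibrium exists tends to zero.*

*Proof.* Put $D_1=\delta^{-1/50}$. Since $M$ is at most a power of $1/\delta$, we can fix $\rho$ close to $\rho_c$ and $\eta_0$ small so that $|\Lambda|p\le D_1$ in Eq. (23). Lemma 6 then gives $\mathbb P(\Omega)\ge\frac14e^{-2D_1}$. By Eq. (17), it is overwhelming that some $f'\in\Omega$ lies within $D_1$ of $f$. Equation (21) proves the first claim.

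For the second, choose $h\in C_c^\infty$ with $\|h\|<r\rho_c$ and no stable solution, as in Lemma 1. Fix $f\in\mathcal A_0$ with such a neighbor $f'$ and with $\mathcal N(f)^2\le C\ell^{-1/2}|\Lambda|$. Let $I$ be the set of sites $x$ for which $f+h_x$ has a stable intact equilibrium $s_x$. By Eq. (26), it suffices to prove $|I|=o(N)$.

Suppose instead that $|I|\ge cN$ along a sequence. Equation (21) gives $\|s_x-s'\|_0+\|y_x-y'\|_m\le CD_1$.

Let $\Pi_x$ be the spectral projection of the Hessian $H_x$, relative to $H_0$, onto $[0,\kappa/2]$. Put $W=|y_x-y'|$. Since $H'\ge\kappa H_0$, Eq. (19) implies $\int W|\psi|^2\ge c\|\psi\|_m^2$ on the range of $\Pi_x$. The Kato–Seiler–Simon inequality [21] states that

$$
\operatorname{tr}(m^{-1/2}Wm^{-1/2})^3\le C\|W\|_3^3\|m^{-1}\|_3^3 .
$$

Thus $\Pi_x$ has rank at most $CD_1^3$.

Choose $x,x'$ independently and uniformly in $I$, and put $z=s_x-s_{x'}$. Let $\psi_j$ be an $H_0$-orthonormal basis of the range of $\Pi_{x'}$. Then

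$$
\|\Pi_{x'}z\|_x^2\le\|z\|_0^2\sum_j\|\psi_j\|_x^2 .
$$

By Eq. (10), the average of the right side over $x$ is at most $CD_1^5R^d/|\Lambda|\to0$. The same holds with $x$ and $x'$ exchanged. Lemma 3 shows that $\|y_{x'}\|_x^2$ also has average $o(1)$. We can therefore select a pair with $|x-x'|\to\infty$ and

$$
\|\Pi_{x'}z\|_x+\|\Pi_xz\|_{x'}+\|y_{x'}\|_x\to0 .
$$

Put $\Sigma=(H_x+H_{x'})(z,z)$. Both Hessians are nonnegative, and each exceeds $\kappa H_0/2$ on the complement of its projection. Hence

$$
\|z\|_x+\|z\|_{x'}\le C\Sigma^{1/2}+o(1).
$$

On the other hand, Eq. (20) gives

$$
\Sigma\le C(\|z\|_x+\|z\|_{x'})+C\delta^{1/15}D_1^2 ,
$$

whose last term tends to zero. So $\|z\|_x$ is bounded. Lemma 4 now produces a stable solution with forcing $h$, a contradiction. ∎

### F. The loading path

It remains to connect these equilibria to the branch that starts at $\gamma=0$.

For $\delta\ge\epsilon^{1/5}$, the harmonic form exceeds $c\delta\sum|Du|^2$. Smoothly cut off the part of $V$ that is of third or higher order in $(Du,\zeta)$, at a small multiple of $\delta$. The modified energy is uniformly convex. At its minimum, $Du(x)$ is $C\epsilon/\delta$-Lipschitz in $\omega$, and has mean zero by translation invariance.

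It is then overwhelming that $|Du|\le C\epsilon\ell/\delta\ll\delta$ and $|\zeta|\ll\delta$ everywhere, so the cutoff is inactive. The barrier is at least $c\delta^3\ge c\epsilon^{3/5}\gg E_*$. At $\delta=\epsilon^{1/5}$ this equilibrium is intact, and Eq. (21) identifies it with that of Lemma 6.

Next fix $Y_1>1$, let $r_1$ be the value of $r$ at $\delta=Y_1\delta_*$, and choose $r_1\rho_c<\rho<\rho_c$. With probability tending to one, the ball constraints in $\mathcal A$ hold simultaneously for all $Y_1\delta_*\le\delta\le\epsilon^{1/5}$.

To check this, take the supremum of $\|f^<\|$ on a fixed enlarged ball, over a dyadic interval of $\delta$. Its mean is still $o(1)$, because $\partial f^</\partial\ln\delta$ obeys the same second-moment bound as $f^<$. Its Lipschitz constant in $\omega$ is the largest $\tau$ in the interval. The resulting bounds $C|\Lambda|p$, summed over the intervals, tend to zero by Eq. (6).

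All other estimates needed along the path fail with probability $O(N^{-A})$, with $A$ arbitrary. They therefore hold simultaneously on a grid of strains of spacing $N^{-C}$. All derivatives, and the inverse Hessians of the equilibria in $\Omega$, are bounded by powers of $N$. For large $C$, the implicit function theorem continues these equilibria between grid points, with negligible changes in their margins and barriers. Equation (21) joins the pieces into one branch.

This branch thus persists down to $\delta=Y_1\delta_*$, and Sect. IV D proves part (i) of the theorem. By Eq. (25), its barrier along the way is at least $[Y_1^{7/2-d}\mathcal B(\rho/\rho_c)-o(1)]E_*$. Letting $\rho\downarrow r_1\rho_c$ and using part (i) proves part (ii) for $t>0$.

Finally, the first claim of Lemma 7 prevents the branch from leaving the intact region while it is stable and $r\le1+\eta_0$. The second claim forces it to acquire a zero mode before any fixed $r>1$. Since $Y_1>1$ was arbitrary, part (ii) holds for $t=0$ as well. ∎

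### G. The difference between crystal and glass

Lemma 2 and Eq. (5) give

$$
\mathcal U^{-1}(t)-1\asymp\begin{cases}t^{2/3},&d=2,\\ t^{2/3}+t^2,&d=3,\end{cases}
$$

for all $t>0$. Restoring units yields Eq. (1), up to errors $o(\delta_*)$.

In two dimensions, $\delta_*$ cancels from the order of magnitude of the thermal term. Disorder shifts the athermal threshold, but the softening is of order $T^{2/3}$ throughout the crossover.

In three dimensions, disorder also determines the exponent. For $E\ll\delta_*^{1/2}$ the softening is glassy, of order $(\delta_*T)^{2/3}$. For $E\gg\delta_*^{1/2}$ it is of order $T^2$. Neither dimension has a $T^{1/3}$ regime in this limit.

## V. Conclusion

We have obtained the yield strain of a weakly disordered crystal as a function of disorder, size and activation energy. The material enters only through the coefficients in (A1) and (A2). The $T^{2/3}$ law does not require an amorphous structure. It already holds for a solid whose bonds all tend to those of the perfect lattice, because the sample yields at a rare region where the barrier closes with exponent $3/2$.

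The theorem concerns the energy landscape and the first instability. Its thermal interpretation uses the Arrhenius criterion, which omits rate prefactors, the multiplicity of escape routes and the regular thermal shift of the elastic constants. The last effect can dominate in three dimensions unless the observation time is very long. We have not evaluated $\rho_c$ and $\mathcal B$ numerically, nor checked (A1) and (A2) for the particular potential of Ref. [8]. The small perfect crystals simulated there lie outside our limit, so their fitted exponent is not contradicted. Our result shows that it does not survive in large crystals of this class with weak disorder.
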